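\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

\title[Spectral rigidity on $\Sp^7$ and $\Sp^{15}$]{Spectral rigidity of the Hopf and the trivializable subriemannian structures on $\Sp^7$ and $\Sp^{15}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer and Laaroussi proved that the quaternionic Hopf structure $\Sp^7_Q$ and the rank four trivializable structure $\Sp^7_T$ are not isospectral. We show that $\Sp^7_Q$ is determined by its spectrum among all step two subriemannian structures on $\Sp^7$ whose isometry group has dimension at least eight, each equipped with an arbitrary smooth measure. The same holds for $\Sp^7_T$ with the standard measure. The proof rests on a classification: among the structures on $\Sp^7$ and $\Sp^{15}$ invariant under ${\bf Sp}(1)^3$ and ${\bf Spin}(8)$, respectively, only the Hopf and the trivializable ones, up to scale, can have their spectrum in an arithmetic progression. We also prove that no choice of measures and scales makes $\Sp^7_T$ and $\Sp^7_Q$ isospectral, that for the standard measure both have the set of eigenvalues $4\N_0$, and that the isometry group of $\Sp^7_T$ has dimension nine.
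\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(M,\Hc,\langle\cdot,\cdot\rangle)$ be a closed subriemannian manifold. Each smooth measure on $M$ determines a hypoelliptic sublaplacian with discrete spectrum. If the structure is regular, Popp's measure makes this operator intrinsic \cite{Mo}. The inverse spectral problem has a weak and a strong form. One may ask whether two given structures have different spectra, or whether a given structure is characterized by its spectrum. In Riemannian geometry a model result of the second kind is Tanno's theorem for round spheres of dimension at most six \cite{Ta}.

The sphere $\Sp^7$ carries two natural structures of rank four. The structure $\Sp^7_Q$ comes from the quaternionic Hopf fibration, and the trivializable structure $\Sp^7_T$ of \cite{BFI} comes from a Clifford module. Both have analogues of rank eight on $\Sp^{15}$. We write $L^Q$ and $L^T$ for the sublaplacians with respect to the standard measure $\sigma$. The first is intrinsic, and its heat kernel and eigenvalues are known \cite{BW,BC}. The second is a sum of squares, and a part of its spectrum was found in \cite{BFI}.

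The work closest to ours is that of Bauer and Laaroussi \cite{BL}. By comparing first heat invariants they proved that $L^Q$ is isospectral neither to the intrinsic sublaplacian of $\Sp^7_T$ nor to $L^T$. They also proved that $\spec L^Q\subset\spec L^T$, and left open whether this inclusion is strict and what the dimension of the isometry group of $\Sp^7_T$ is. Later, Bauer, Laaroussi and Tarama \cite{BLT} determined the Lie algebra of the linear isometries and constructed operators commuting with $L^T$. For compact qc-Einstein manifolds, Laaroussi \cite{La} showed that the dimension, the Popp volume and the qc scalar curvature are spectral invariants.

In this paper we pass from the weak to the strong form of the problem. Our main result (Theorem \ref{main}) is the following.

\smallskip
{\it Equip $\Sp^7$ with any step two subriemannian structure whose isometry group has dimension at least eight, and with any smooth measure. If the sublaplacian is isospectral to $L^Q$, then the structure is isometric to $\Sp^7_Q$ and the measure is a constant multiple of $\sigma$. The same holds with $T$ in place of $Q$.}
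\smallskip

It even suffices that the differences of corresponding eigenvalues tend to zero. The admitted structures depend on two functions of one variable and include all rescalings of $\Sp^7_T$. The measure need not have any symmetry. There is a version for ${\bf Spin}(8)$-invariant structures on $\Sp^{15}$ (Theorem \ref{rigid}). Behind both results is a classification (Theorem \ref{class}): if an invariant structure has its spectrum in an arithmetic progression, then it is homothetic to the Hopf or to the trivializable structure. We have not been able to remove the symmetry assumption on the structure.

We also complete the comparison begun in \cite{BL}. The first heat invariant cannot separate $\Sp^7_T$ from a suitably rescaled $\Sp^7_Q$. Nevertheless, the two are not isospectral for any scales and any two smooth measures (Theorem \ref{twosided}). The inclusion of spectra is an equality, $\spec L^Q=\spec L^T=4\N_0$, and every nonzero eigenvalue has strictly larger multiplicity for $L^T$ (Theorem \ref{equal}). The isometry group of $\Sp^7_T$ has dimension nine (Corollary \ref{nine}).

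Our tool is the Schr\"odinger group, which is periodic when the spectrum lies in an arithmetic progression. Near the characteristic cone a sublaplacian splits into Landau levels, each with its own classical flow. For three dimensional contact manifolds this picture is developed by Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT18}. The survey \cite{CdV} relates it to the singularities of the Schr\"odinger trace of a Heisenberg manifold. We use an elementary version adapted to our symmetry group, in which periodicity turns into differential equations for the metric. The measure enters as a potential, which we average along orbits as in Weinstein's work \cite{We} and then remove by an argument of Ambarzumian's type \cite{Am}.

Section \ref{s2} collects general facts. Section \ref{s3} describes the invariant structures, and Section \ref{s4} computes the spectra of $L^Q$ and $L^T$. The quasimodes constructed in Section \ref{s5} lead to the classification in Section \ref{s6} and to the rigidity theorems in Section \ref{s7}. Section \ref{s8} treats arbitrary measures on both structures, and Section \ref{s9} lists what remains open.

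\section{Subriemannian geometry}\label{s2}
A subriemannian (SR) structure on a closed connected manifold $M$ is a bracket generating subbundle $\Hc\subsetneq TM$ with a fibre metric. It has {\it step two} if $\Hc+[\Hc,\Hc]=TM$. For a smooth positive measure $\mu$ the sublaplacian is $\Delta^\mu_{\rm sub}=-{\rm div}_\mu\nabla_\Hc$. We list its eigenvalues $\lambda_j$ in increasing order with multiplicity. Two operators are {\it asymptotically isospectral} if $\lambda_j-\lambda_j'\to0$. Their heat traces $Z(t)=\sum e^{-t\lambda_j}$ and $Z'(t)$ then satisfy
\begin{equation}\label{asiso}
Z(t)-Z'(t)=o(tZ(t))\qquad(t\downarrow0).
\end{equation}

Let $L=\Delta^\sigma_{\rm sub}$ for a reference measure $\sigma$, and let $\mu=\phi^2\sigma$ with $\phi>0$. Multiplication by $\phi$ makes $\Delta^\mu_{\rm sub}$ unitarily equivalent to $L+V$, where
\begin{equation}\label{pot}
V=-\frac{L\phi}{\phi},\qquad \int_MV\,d\sigma=\int_M|\nabla_\Hc\log\phi|^2\,d\sigma .
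\end{equation}
The Dyson series and H\"older's inequality for Schatten norms give, as $t\downarrow0$,
\begin{equation}\label{dyson}
\begin{split}
\|e^{-t(L+V)}-e^{-tL}\|_1&=O(tZ_L(t)),\\
Z_{L+V}(t)&=Z_L(t)-t\tr(Ve^{-tL})+O(t^2Z_L(t)).
\end{split}
\end{equation}

We need two known facts about structures of step two. First, by \cite{CHT21},
$$Z(t)\sim c_0\,t^{-D/2},\qquad D=2\dim M-{\rm rank}\,\Hc,\quad c_0>0.$$
By \eqref{dyson}, the first heat invariant $c_0$ does not depend on the measure. Suppose that the fibre metric is the restriction of a Riemannian metric. For $Y\perp\Hc_z$ define $J_Y$ on $\Hc_z$ by $\langle J_YX,X'\rangle=\langle Y,[X,X']\rangle$. The heat kernel formula for step two groups gives
\begin{equation}\label{c0}
c_0=C\int_M\int_{\Hc_z^\perp}\det\Big(\frac{iJ_Y/2}{\sinh(iJ_Y/2)}\Big)^{1/2}dY\,d{\rm vol}(z),
\end{equation}
where $C$ depends only on the dimension and the rank; see \cite{CHT21} and \cite[Section 8]{BL}.

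Second, the isometry group $\I$ is a compact Lie group acting smoothly, and the stabilizer of a point $z$ acts faithfully on $\Hc_z$ \cite{CL}.

\section{Invariant subriemannian structures}\label{s3}
Let $\K$ denote the quaternions or the octonions, put $d=\dim\Imm\K\in\{3,7\}$, and let $\Sp=\Sp^{2d+1}$ be the unit sphere of $\K^2$. The {\it Hopf structure} $\Sp_Q$ is the orthogonal complement of the fibres of $(x,y)\mapsto(|x|^2-|y|^2,2x\bar y)$. The {\it trivializable structure} $\Sp_T$ is spanned by the linear vector fields
$$A_q(x,y)=(qy,-\bar qx),\qquad q\in\K .$$
Both carry the restriction of the round metric. The $A_q$ are skew-symmetric with $A_q^2=-|q|^2$. Such a Clifford module structure is unique up to orthogonal conjugation, so $\Sp_T$ is the structure of \cite{BFI,BL}. For $m>0$ and $\bullet\in\{Q,T\}$ we write $\Sp_\bullet[m]$ for $\Sp_\bullet$ with its metric divided by $m$. Its sublaplacian with respect to $\sigma$ is $mL^\bullet$.

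Let $G$ be the identity component of the group of all $g=(g_1,g_2)\in{\bf SO}(\K)^2$ such that
$$g_1(x)\overline{g_2(y)}=g_3(x\bar y)\qquad\text{for some }g_3\in{\bf SO}(\K).$$
For $d=3$ it consists of the maps $(x,y)\mapsto(p_1x\bar p_3,p_2y\bar p_3)$ with $p_i\in{\bf Sp}(1)$. For $d=7$ it is ${\bf Spin}(8)$, by triality. The group $G$ preserves the Hopf fibration. It also preserves $\Sp_T$, since $gA_qg^{-1}=A_{g_3(q)}$. From now on, {\it invariant} means $G$-invariant.

Write the points of $\Sp$ as $(\cos\theta\,x,\sin\theta\,y)$ with $0\le\theta\le\pi/2$ and $(x,y)\in N:=\Sp^d\times\Sp^d$. The group $G$ is transitive on $N$. The stabilizer of $(1,1)$ is $H={\rm Aut}(\K)$, that is, ${\bf SO}(3)$ or ${\bf G}_2$.

\begin{lem}\label{normal}
For every invariant SR structure on $\Sp$ there are a coordinate $r=r(\theta)\in(0,R)$ and a smooth curve $(u,v):(0,R)\to\R^2\setminus\{0\}$ with the following property. If $q_1,\dots,q_d$ is an orthonormal basis of $\Imm\K$, then $\partial_r$ and the vectors $(uq_i,vq_i)\in T_{(1,1)}N$ form an orthonormal basis of $\Hc$ at $(r,1,1)$. Moreover, for some $\epsilon\in\{\pm1\}$,
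\begin{equation}\label{bc}
u\to0,\ \ rv\to1\quad(r\to0),\qquad v\to0,\ \ (R-r)u\to\epsilon\quad(r\to R).
\end{equation}
Two invariant structures with the same data $(R,u,v)$ are equivariantly isometric.
\end{lem}
\begin{proof}
At $\theta=0$ the tangent space is the sum $\Imm\K\oplus\K$ of two irreducible modules of the stabilizer. So $\Hc$ has rank $d$ or $d+1$. For $0<\theta<\pi/2$ the tangent space is the $H$-module $\R\partial_\theta\oplus(\Imm\K\otimes\R^2)$, and $\Imm\K$ is absolutely irreducible. A submodule of dimension $d$ is tangent to the orbit, which contradicts the bracket condition. A submodule of dimension $d+1$ is the sum of $\R\partial_\theta$ and of $\Imm\K$ tensored with a line, and the summands are orthogonal for every invariant metric. Taking for $r$ the SR arclength along $\theta$ gives $(u,v)$, up to a common sign.

The vector $(uq_i,vq_i)$ is $(u\cos\theta\,q_i,v\sin\theta\,q_i)$ in $\K^2$. At $\theta=0$ we have $\Hc=0\oplus\K$, with $r'(0)^2$ times the Euclidean metric. By continuity $u\to0$ and $r|v|\to1$, and we fix the sign accordingly. The other end is treated in the same way.

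Finally, $G$ contains the maps $(x,y)\mapsto(\pm x,\pm y)$. Hence $r'(\theta)$ extends to a smooth positive function that is even about $0$ and about $\pi/2$. Matching the arclength parameters of two structures therefore defines a diffeomorphism of $\Sp$.
\end{proof}

For the two models $r=\theta$, and
\begin{equation}\label{models}
\Sp_T:\ (u,v)=(\tan r,\cot r),\qquad \Sp_Q:\ (u,v)=(-\tan r,\cot r).
\end{equation}
The data of $\Sp_\bullet[m]$ are $\sqrt m\,(u,v)(\sqrt m\,r)$. On $\Sp^7$, invariance follows from a condition that does not mention $G$.

\begin{prop}\label{big}
Let $\Sp^7$ carry a step two SR structure of rank four with $\dim\I\ge8$. Then it is isometric to an invariant structure. If $\I$ is not transitive, then $\dim\I=9$.
\end{prop}
\begin{proof}
All stabilizers embed in ${\bf O}(4)$. Suppose that $\I$ is transitive. By the classification of transitive actions on spheres \cite[7.13]{Be}, its identity component either has stabilizers of dimension at least eight, which is impossible, or contains ${\bf Sp}(2)$ acting in the standard way. The isotropy module of ${\bf Sp}(2)$ is the sum of a trivial module $\R^3$ and an irreducible module $\R^4$. So the structure is homothetic to $\Sp^7_Q$.

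Now let the principal orbits of the identity component have codimension $k\geq1$. At a principal point $z$ let $F_z\subset\Hc_z$ be the orthogonal complement of the horizontal vectors tangent to the orbit. The stabilizer acts trivially on the normal space of the orbit, hence on $F_z$. If $\dim F_z\ge2$ somewhere, then $k\ge2$ and $\dim\I\le5+\dim{\bf O}(2)=6$. Therefore $\dim F_z\le1$, and by the bracket condition equality holds on a nonempty open set. There $\Hc$ lies in the preimage of a line field on the orbit space. This preimage is integrable, so $k=1$.

The isotropy algebra $\mathfrak h\subset\mathfrak{so}(3)$ has dimension $\dim\I-6\ge2$. Thus $\mathfrak h=\mathfrak{so}(3)$, $\dim\I=9$ and $\Hc_z=\R\oplus\R^3$. The module $T_z\Sp^7/\Hc_z$ is a quotient of $\Lambda^2\Hc_z=\R^3\oplus\R^3$. It follows that the Lie algebra of $\I$ is a sum of three adjoint $\mathfrak h$-modules. It has no centre, so it is $\mathfrak{su}(2)^3$, and $\mathfrak h$ is diagonal.

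We obtain an action of ${\bf Sp}(1)^3$ of cohomogeneity one, and we use the structure theory of such actions \cite[Section 1]{GWZ}. As $\Sp^7$ is simply connected, the orbit space is an interval and there are no exceptional orbits. The action is determined by the stabilizers $H_0\subset H_\pm$, where $H_\pm/H_0$ are spheres of positive dimension. The subalgebras strictly between $\mathfrak h$ and $\mathfrak{su}(2)^3$ are the three in which two components agree. The whole algebra cannot occur, because no sphere is covered by $\Sp^3\times\Sp^3$. So both singular orbits have codimension four. Hence the principal orbit is simply connected, and $H_0$, $H_\pm$ are connected. If $H_+=H_-$, then $\Sp^7$ would be an $\Sp^4$-bundle over $\Sp^3$, which is impossible. Thus, after a permutation of the factors, $H_-=\{p_1=p_3\}$ and $H_+=\{p_2=p_3\}$. These are the stabilizers of the linear action.
\end{proof}

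The isometry group of $\Sp^7_T$ contains $G$ and is not transitive \cite[Section 6]{BL}. This answers the third open problem of \cite{BL}.

\begin{cor}\label{nine}
The group $\I(\Sp^7_T)$ has dimension nine, with identity component $G$.
\end{cor}

\section{The spectra of the two structures}\label{s4}
The maps $y$, $x$ and $x\bar y$ from $N$ to $\Sp^d$ are fibrations. Any two of them form a measure preserving diffeomorphism $N\to\Sp^d\times\Sp^d$, and so identify the fibres with the unit sphere. Let $C_1,C_2,C_3$ be the nonnegative Laplacians along the fibres of these three maps, in this order. They are symmetric and invariant. For an invariant structure put
$$(\alpha_1,\alpha_2,\alpha_3)=(v,-u,u-v),\qquad w_i=-\alpha_j\alpha_k\quad\text{for }\{i,j,k\}=\{1,2,3\},$$
and write $d\sigma=\varrho(r)^2dr\,dx\,dy$. The sublaplacian with respect to $\sigma$ is
\begin{equation}\label{sep}
L=-\varrho^{-2}\partial_r\varrho^2\partial_r+w_1C_1+w_2C_2+w_3C_3 .
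\end{equation}
Indeed, both sides are real, symmetric and invariant, and they annihilate constants. Their principal symbols agree at $(r,1,1)$, because
$$|uX+vY|^2=w_1|X|^2+w_2|Y|^2+w_3|X+Y|^2.$$

Extend the product, the conjugation and the inner product of $\K$ complex (bi)linearly to $\K\otimes\mathbb C$. Put $e=1+i{\bf i}$ and $e'={\bf j}+i{\bf k}$, and define
$$\xi=\langle x,e\rangle,\quad\eta=\langle y,e\rangle,\quad\zeta=\langle x\bar y,e'\rangle,\qquad\Phi_{abc}=\xi^a\eta^b\zeta^c\quad(a,b,c\in\N_0).$$
The functions $\xi,\eta,\zeta$ have modulus at most one on $N$. The set where two given ones have modulus one is a $2$-torus, on which they are coordinates. Let $\mathcal E_{abc}$ be the span of the $G$-translates of $\Phi_{abc}$.

\begin{lem}\label{harm}
On $\mathcal E_{abc}$ we have $C_i=j_i(j_i+d-1)$, where
$$j_1=a+c,\qquad j_2=b+c,\qquad j_3=a+b.$$
The $\mathcal E_{abc}$ are irreducible, and $L^2(N)$ is their orthogonal sum. For $d=3$ their dimension is $(j_1+1)(j_2+1)(j_3+1)$.
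\end{lem}
\begin{proof}
On each fibre one of $\xi,\eta,\zeta$ is constant and the other two are linear forms. Their coefficient vectors are $e,e'y$ for fixed $y$, they are $e,\bar e'x$ for fixed $x$, and they are $e,\bar qe$ for fixed $q=x\bar y$. Since $e\bar e=e'\bar e'=e'e=0$ and $\bar e'=-e'$, in each case the two vectors are null and orthogonal to each other. Hence $\Phi_{abc}$ restricts to a spherical harmonic of degree $j_i$. This gives the eigenvalues, and with them the orthogonality.

Let $\mathcal Y_j$ be the space of spherical harmonics of degree $j$ on $\Sp^d$. The $G$-module $\mathcal Y_{j_1}\otimes\mathcal Y_{j_2}$ contains $\min(j_1,j_2)+1$ of the spaces $\mathcal E_{abc}$. Each of its irreducible summands contains a nonzero $H$-invariant function. As $H$ is transitive on orthonormal pairs in $\Imm\K$, an $H$-invariant function on $N$ is invariant under ${\bf O}(d)={\bf O}(\Imm\K)$. The restriction of $\mathcal Y_j$ to ${\bf O}(d)$ is the sum of the spaces of harmonics on $\Sp^{d-1}$ of degrees $0,\dots,j$. So the invariant functions in $\mathcal Y_{j_1}\otimes\mathcal Y_{j_2}$ form a space of dimension $\min(j_1,j_2)+1$. This proves irreducibility and completeness. For $d=3$ the $C_i$ are the Casimir operators of the three factors of ${\bf Sp}(1)^3$, which gives the dimension.
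\end{proof}

Let $\Delta_\Sp$ be the Laplacian of the round metric. From \eqref{models} and \eqref{sep},
$$L^Q=\Delta_\Sp-C_3,\qquad L^T=\Delta_\Sp-2C_1-2C_2+C_3$$
(for $d=3$ compare \cite[Section 9]{BL}). Separation of variables for $\Delta_\Sp$ decomposes $L^2(\Sp)$ into the spaces $F_n(\theta)\mathcal E_{abc}$, $n\in\N_0$. Here $F_n$ is $\cos^{j_1}\theta\sin^{j_2}\theta$ times a Jacobi polynomial of degree $n$ in $\cos2\theta$. This space consists of spherical harmonics of degree $k=j_1+j_2+2n$, on which $\Delta_\Sp=k(k+2d)$. Substituting, we find that $L^Q$ and $L^T$ act on it by the scalars
\begin{equation}\label{eig}
\begin{split}
\lambda^Q&=4(n+c)(n+a+b+c+d)+(d+1)(a+b),\\
\lambda^T&=4\big(n(n+a+b+2c+d)+ab+c\big)+(d+1)(a+b).
\end{split}
\end{equation}
The values $\lambda^Q$ are those of \cite{BW,BC}. All numbers in \eqref{eig} lie in $4\N_0$.

\begin{thm}\label{equal}
On $\Sp^7$ we have $\spec L^Q=\spec L^T=4\N_0$, and every nonzero eigenvalue has strictly larger multiplicity for $L^T$ than for $L^Q$. On $\Sp^{15}$ we have $\spec L^Q\subsetneq\spec L^T=4\N_0$.
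\end{thm}
\begin{proof}
For $a=b=n=0$ we get $\lambda^T=4c$. For $b=c=n=0$ we get $\lambda^Q=(d+1)a$. For $d=7$ the value $4$ is not of the form $\lambda^Q$. This proves the statements about sets.

Let $d=3$, $A=n+c+1$ and $B=A+a+b+1$. Then $\lambda^Q=4AB-8$. The dimensions in Lemma \ref{harm}, summed over all indices with given $A<B$, add up to $\frac16AB(A+B)(B-A)^2$. Hence, for $M\ge2$,
$$6\mult_Q(4M-8)=\sum_{k\mid M}(Mk^3-M^2k)<1.21\,M^4-M^3,$$
because $\sum k^{-3}<1.21$. For $L^T$ we count only the indices with $n=0$, $ab=0$ and $a+b+c=M-2$. This gives
$$6\mult_T(4M-8)\ge2(M-1)^2(M^2+M-3).$$
The difference of the two bounds is $0.79M^4-M^3-8M^2+14M-6$, which is positive for $M\ge3$.
\end{proof}

\section{Quasimodes and the Schr\"odinger group}\label{s5}
Fix an invariant structure, let $L$ be as in \eqref{sep}, and put
$$\omega_1=u'v-uv'=\alpha_1'\alpha_2-\alpha_1\alpha_2',\qquad\omega_2=2uv(u-v)=-2\alpha_1\alpha_2\alpha_3 .$$
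Let $r_0$ be a point where $\omega_1\omega_2\neq0$. Since $\alpha_1+\alpha_2+\alpha_3=0$, two of the $\alpha_i(r_0)$ have the same sign. Formula \eqref{sep}, Lemma \ref{harm} and the description of the tori are symmetric under simultaneous permutations of $(\alpha_1,\alpha_2,\alpha_3)$, $(C_1,C_2,C_3)$, $(\eta,\xi,\zeta)$ and $(b,a,c)$. The numbers $|\omega_i|$ are unchanged by these permutations and by a change of the sign of $(u,v)$. It is therefore enough to write out the case $\alpha_1(r_0),\alpha_2(r_0)>0$.

As $\omega_1(r_0)\ne0$, the formula $s=t\,(\alpha_1(r),\alpha_2(r))$, with $t>0$ and $r$ in a small interval about $r_0$, defines coordinates $t(s)$, $r(s)$ on a cone $\Gamma$ in the positive quadrant. On $\Gamma$ put $M_i(s)=t|\omega_i(r)|$. For $n,p\in\N_0$ let
\begin{equation}\label{e0}
e_0(s)=(2n+1)M_1(s)+\Big(2p+\frac{d-1}2\Big)M_2(s).
\end{equation}

\begin{lem}\label{quasi}
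Fix $n$ and $p$. There are a smooth function $e_1(r)$ and, for large $s\in\Gamma\cap\N^2$, unit vectors $\psi_s=\varrho^{-1}f_s(r)\Phi_{s_1s_2p}/\|\Phi_{s_1s_2p}\|$ with the following properties.
\begin{enumerate}
\item With $E(s)=e_0(s)+e_1(r(s))$ we have $\|(L-E(s))\psi_s\|=O(|s|^{-1/2})$.
\item As $s\to\infty$, the measure $|f_s|^2dr$ concentrates at $r(s)$, and $\|f_{s+\delta}-f_s\|\to0$ for fixed $\delta\in\Z^2$.
\item The function $e_1$ is a polynomial of degree at most two in $p$. The coefficient of $p^2$ is $\alpha_3^2-\omega_1^{-2}(w_1'\alpha_1+w_2'\alpha_2)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{sep} and Lemma \ref{harm}, $L$ acts on the factor $f$ of $\varrho^{-1}f\Phi_{s_1s_2p}$ as
$$P=-\partial_r^2+(\alpha_1s_2-\alpha_2s_1)^2+\ell_s+p(p+d-1)\alpha_3^2+\varrho''/\varrho,$$
where
$$\ell_s=(2p+d-1)(w_1s_1+w_2s_2)+(d-1)w_3(s_1+s_2).$$
At $r=r(s)$ the function $\alpha_1s_2-\alpha_2s_1$ vanishes and has derivative $t\omega_1$. At the same point $w_1s_1=w_2s_2=-w_3(s_1+s_2)=t|\omega_2|/2$, so that $\ell_s=(2p+\frac{d-1}2)M_2$.

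Substitute $r=r(s)+t^{-1/2}\rho$. Taylor's formula gives
$$P=tP_0+t^{1/2}P_1+P_2+O\big(t^{-1/2}(1+|\rho|)^5\big),\qquad P_0=-\partial_\rho^2+\omega_1^2\rho^2+\Big(2p+\frac{d-1}2\Big)|\omega_2|.$$
Here $P_1$ is an odd and $P_2$ an even polynomial in $\rho$, and all coefficients are smooth functions of $r(s)$. Let $h$ be the normalized $n$-th Hermite function of $P_0$. Its eigenvalue is $e_0/t$. Let $\mathcal R$ be the inverse of $P_0-e_0/t$ on $h^\perp$. By parity $P_1h\perp h$, so we can define
$$h_1=-\mathcal RP_1h,\qquad e_1=\langle P_1h_1+P_2h,h\rangle,\qquad h_2=-\mathcal R(P_1h_1+P_2h-e_1h).$$
The functions $h,h_1,h_2$ are polynomials times a Gaussian. Let $f_s$ be $h+t^{-1/2}h_1+t^{-1}h_2$, multiplied by a fixed cutoff in $r$ and normalized. Then (1) holds. So does (2), because $r(s+\delta)-r(s)=O(t^{-1})$ while $f_s$ has width $t^{-1/2}$.

Neither $h$ nor $\mathcal R$ depends on $p$. The polynomial $P_1$ depends on $p$ through the term $2p(w_1'\alpha_1+w_2'\alpha_2)\rho$, and the coefficient of $p^2$ in $P_2$ is $\alpha_3^2$. Now (3) follows from $\langle\mathcal R\rho h,\rho h\rangle=1/(4\omega_1^2)$.
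\end{proof}

In the rest of this section, limits are taken as $s\to\infty$ with $r(s)\to r_0$. Let $\Omega$ be the gradient of $e_0$ on the ray $r(s)=r_0$. Consider the torus
$$\T=\{(r_0,x,y):|\xi|=|\eta|=1\}\subset\Sp,$$
with angles $\varphi=(\arg\xi,\arg\eta)$ and normalized Haar measure. For a real continuous function $V$ on $\Sp$ define a unitary group on $L^2(\T)$ by
$$(U_V(\tau)f)(\varphi)=\exp\Big(-i\int_0^\tau V(\varphi-\tau'\Omega)\,d\tau'\Big)f(\varphi-\tau\Omega).$$
It is generated by $-i\Omega\cdot\partial_\varphi+V|_\T$.

\begin{prop}\label{limit}
There are contractions $W_s:L^2(\T)\to L^2(\Sp)$ with $W_s1=\psi_s$ and the following properties. For all $f,f'\in L^2(\T)$ we have $W_sf\rightharpoonup0$ and $\langle W_sf,W_sf'\rangle\to\langle f,f'\rangle$. For all $V$ and $\tau$,
\begin{equation}\label{inter}
\big\|e^{-i\tau(L+V-E(s))}W_sf-W_sU_V(\tau)f\big\|\to0 .
\end{equation}
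\end{prop}
\begin{proof}
The $\psi_s$ are orthonormal by Lemma \ref{harm}. Let $W_s$ map $e^{i\delta\cdot\varphi}$ to $\psi_{s+\delta}$ if the latter is defined, and to zero otherwise. The first two properties are then clear. Since $E(s+\delta)-E(s)\to\Omega\cdot\delta$, Lemma \ref{quasi}(1) gives \eqref{inter} for $V=0$ and $f=e^{i\delta\cdot\varphi}$. By density it holds for $V=0$ and all $f$.

Next we claim that
\begin{equation}\label{mul}
\|VW_sf-W_s(V|_\T f)\|\to0 .
\end{equation}
Both $s_1$ and $s_2$ are comparable to $|s|$. Outside a given neighbourhood of $\{|\xi|=|\eta|=1\}$ we therefore have $|\Phi_{s_1s_2p}|\le e^{-\kappa|s|}$ for some $\kappa>0$. On the other hand $\|\Phi_{s_1s_2p}\|\ge C_{\kappa'}e^{-\kappa'|s|}$ for every $\kappa'>0$, since $\zeta$ does not vanish on any open set. With Lemma \ref{quasi}(2) it follows that $|\psi_s|^2\sigma$ concentrates on $\T$. The identity $\xi\Phi_{abc}=\Phi_{a+1,b,c}$ and Lemma \ref{quasi}(2) then give
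$$\xi\psi_s-\psi_{s+(1,0)}\to0,\qquad\bar\xi\psi_s-\psi_{s-(1,0)}\to0,$$
and similarly for $\eta$. So \eqref{mul} holds when $f$ is a trigonometric polynomial and $V$ is a polynomial in $\xi,\eta,\bar\xi,\bar\eta$. The general case follows by concentration, uniform approximation of $V$ on $\T$, and density.

Finally, expand both groups in \eqref{inter} in their Dyson series with respect to $V$. By \eqref{mul} and the case $V=0$, the differences of corresponding integrands tend to zero. Dominated convergence finishes the proof.
\end{proof}

\begin{cor}\label{period}
Suppose that the eigenvalues of $L+V$ satisfy $\dist(\lambda_j,4\Z)\to0$. Then $\Omega\in4\Z^2$, and for every $\varphi$
\begin{equation}\label{phase}
\lim e^{i\pi E(s)/2}=\exp\Big(-i\int_0^{\pi/2}V(\varphi-\tau\Omega)\,d\tau\Big).
\end{equation}
\end{cor}
\begin{proof}
The operator $e^{-i\pi(L+V)/2}-1$ is compact and $W_sf\rightharpoonup0$. Pairing \eqref{inter} with $W_sf'$ therefore gives
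$$e^{i\pi E(s)/2}\langle f,f'\rangle\to\langle U_V(\pi/2)f,f'\rangle .$$
So $U_V(\pi/2)$ is a scalar. This forces the translation by $\pi\Omega/2$ to be trivial, and \eqref{phase} follows.
\end{proof}

\section{Structures with arithmetic spectrum}\label{s6}
Zero is always an eigenvalue. After rescaling, a spectrum contained in an arithmetic progression is therefore contained in $4\Z$. By \eqref{eig} this happens for $\Sp_Q[m]$ and $\Sp_T[m]$, $m\in\N$, with the measure $\sigma$. We now prove the converse.

\begin{thm}\label{class}
Let $\Sp^7$ or $\Sp^{15}$ carry an invariant SR structure, of any step, and let $\mu$ be any smooth measure. Suppose that the eigenvalues of $\Delta^\mu_{\rm sub}$ satisfy $\dist(\lambda_j,4\Z)\to0$. Then the structure is equivariantly isometric to $\Sp_Q[m]$ or to $\Sp_T[m]$ for some $m\in\N$.
\end{thm}
\begin{proof}
By \eqref{pot}, Corollary \ref{period} applies at every point where $\omega_1\omega_2\ne0$, for all $n$ and $p$.

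{\it Step 1: $\omega_1$ and $\omega_2$ are linear in $(u,v)$.} By \eqref{bc} the curve $[u:v]$ in $\R P^1$ is not constant. So there is a maximal interval $J$ on which $\omega_1\neq0$. The zeros of $\omega_2$ in $J$ are isolated. Near each point of $J$ we may regard $t\omega_i(r)$ as a smooth homogeneous function of $(tu(r),tv(r))$. Its gradient is a continuous function of $r\in J$.

Comparing \eqref{e0} for $(n,p)=(0,0),(1,0),(0,1)$, we get $\nabla M_1,\nabla M_2\in2\Z^2$ wherever $\omega_2\neq0$. Any two of the $\alpha_i$ form a basis of the integral linear forms in $u,v$. Hence the gradients just introduced lie in $2\Z^2$ on a dense subset of $J$, and so they are constant. By Euler's identity there are integers $A,B,A',B'$ such that on $J$
\begin{equation}\label{ode}
u'v-uv'=2(Av-Bu),\qquad uv(u-v)=A'v-B'u .
\end{equation}

{\it Step 2: $J=(0,R)$.} Suppose that $J$ has an endpoint $r_*\in(0,R)$. Then $f=Av-Bu$ vanishes at $r_*$. Choose a linear form $g$ in $u,v$ with $g(r_*)\ne0$. The derivative of $f/g$ is a constant multiple of $\omega_1/g^2=(2/g)(f/g)$. By uniqueness for this linear equation, $f$ vanishes on $J$ near $r_*$. This is a contradiction.

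Thus $[u:v]$ is a strictly monotone map into the line $\R P^1\setminus\{[A:B]\}$. It does not attain its limits $[0:1]$ and $[1:0]$. By \eqref{bc}, $v>0$ and $\epsilon u>0$ on $(0,R)$.

{\it Step 3: the constants.} The function $z=u/v$ tends to zero as $r\to0$. By \eqref{ode},
$$z'=2(A-Bz)/v,\qquad uv(z-1)=A'-B'z.$$
Since $1/v\sim r$, the value $A=0$ would force $z\equiv0$ near $0$. So $z\sim Ar^2$ and $uv\to A$. Hence $\epsilon A>0$ and $A'=-A$. The same argument for $v/u$ at $r=R$ gives $B\neq0$ and $uv\to-\epsilon B$. Hence $B<0$ and $B'=\epsilon B$. With the positive integers $m_1=\epsilon A$ and $m_2=-B$, the system becomes
\begin{equation}\label{ode2}
u'v-uv'=2(\epsilon m_1v+m_2u),\qquad uv(u-v)=\epsilon(m_2u-m_1v).
\end{equation}

{\it Step 4: the case $\epsilon=1$.} The ratio $u/v$ increases from $0$ to $\infty$. At the point where $u=v$, the second equation gives $m_1=m_2=:m$. It then reduces to $uv=m$, and the first equation becomes $u'=m+u^2$. Thus $u=\sqrt m\tan(\sqrt m\,r)$ and $v=\sqrt m\cot(\sqrt m\,r)$. By Lemma \ref{normal} the structure is $\Sp_T[m]$.

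{\it Step 5: the case $\epsilon=-1$.} Write $(u,v)=\kappa\,(-\tan\chi,\cot\chi)$ with $\kappa>0$. The function $\chi$ runs from $0$ to $\pi/2$, and \eqref{ode2} is equivalent to
$$\kappa^2=m_1\cos^2\chi+m_2\sin^2\chi,\qquad\chi'=\kappa .$$
If $m_1=m_2=m$, this is $\Sp_Q[m]$. It remains to exclude $m_1\ne m_2$.

Here $\alpha_1,\alpha_2>0$ and $M_1=M_2=2(m_1s_1+m_2s_2)$. For $n=0$ this gives
$$\Omega=(4p+d+1)(m_1,m_2).$$
As $\tau$ runs through $[0,\pi/2]$, the point $\varphi-\tau\Omega$ traverses, at constant speed and an integer number of times, a closed curve that does not depend on $p$. So the right hand side of \eqref{phase} does not depend on $p$. Take the second difference of $E(s)$ in $p$. The term $e_0$ is affine in $p$ and drops out. By Lemma \ref{quasi}(3),
$$\alpha_3^2-\omega_1^{-2}(w_1'\alpha_1+w_2'\alpha_2)^2\in2\Z\qquad\text{for all }r\in(0,R).$$
Now $w_1=m_1+m_2\tan^2\chi$ and $w_2=m_2+m_1\cot^2\chi$, while
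$$|\alpha_3|=\frac{\kappa}{\sin\chi\cos\chi},\qquad|\omega_1|=\frac{2\kappa^3}{\sin\chi\cos\chi}.$$
The expression therefore equals
$$\frac{\kappa^4-(m_2\sin^2\chi-m_1\cos^2\chi)^2}{\kappa^2\sin^2\chi\cos^2\chi}=\frac{4m_1m_2}{\kappa^2}.$$
It is continuous and integer valued, hence constant. So $m_1=m_2$.
\end{proof}

We turn to the measure. Let $\overline V(z)=\int_GV(gz)\,dg$ denote the average of a function $V$ over $G$.

\begin{lem}\label{avg}
Let $L=mL^Q$ or $L=mL^T$ with $m\in\N$, and let $V$ be real and continuous. If the eigenvalues of $L+V$ satisfy $\dist(\lambda_j,4\Z)\to0$, then $\overline V$ is constant.
\end{lem}
\begin{proof}
We have $\omega_1\omega_2\ne0$ for all but at most one value of $r$. Fix such a point $r_0$ and take $n=p=0$. Corollary \ref{period} with zero potential gives $e^{i\pi E(s)/2}\to1$. For $g\in G$ the operator $L+V\circ g$ is unitarily equivalent to $L+V$. Hence \eqref{phase} yields
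$$\int_0^{\pi/2}(V\circ g)(\varphi-\tau\Omega)\,d\tau\in2\pi\Z .$$
As $G$ is connected, this number does not depend on $g$. Averaging over $G$ gives $\overline V(r_0)\in4\Z$, and the claim follows by continuity.
\end{proof}

\begin{cor}
If in Theorem \ref{class} the measure $\mu$ is invariant, then the isometry maps it to a constant multiple of $\sigma$. In particular, among the invariant regular structures on $\Sp^7$, only those homothetic to $\Sp^7_Q$ have an intrinsic sublaplacian with spectrum in an arithmetic progression.
\end{cor}
\begin{proof}
The potential in \eqref{pot} is invariant, so it is constant by Lemma \ref{avg}. It vanishes, because $L$ and $L+V$ both have lowest eigenvalue zero. By \eqref{pot}, $\phi$ is constant. Popp's measure is invariant. It is a multiple of $\sigma$ for $\Sp^7_Q$, but not for $\Sp^7_T$ \cite[Section 5]{BL}.
\end{proof}

\section{Spectral rigidity}\label{s7}
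Both models have $D=3d+1$. Let $c_0^Q$ and $c_0^T$ be their first heat invariants. For $d=3$ the lower bound in the next lemma is the inequality of \cite{BL}.

\begin{lem}\label{weyl}
We have $1<c_0^T/c_0^Q<2^{D/2}$.
\end{lem}
\begin{proof}
The Hopf fibration is a Riemannian submersion of the unit sphere with totally geodesic fibres. So O'Neill's formula gives $J_Y^2=-4|Y|^2$ for $\Sp_Q$.

For $\Sp_T$, the normal vectors at $z=(\cos\theta,\sin\theta)$ are $Y=(\ell\cos\theta,-\ell\sin\theta)$ with $\ell\in\Imm\K$. For orthonormal $q,q'$ the bracket of the fields $A_q$ and $A_{q'}$ is $-2A_qA_{q'}$, and
$$\langle Y,A_qA_{q'}z\rangle=-\cos^2\theta\,\langle\ell,q\bar q'\rangle+\sin^2\theta\,\langle\ell,\bar qq'\rangle .$$
This equals $\langle\ell,q'\rangle$ if $q=1$, and $\cos2\theta\,\langle\ell,qq'\rangle$ if $q,q'$ are imaginary. Hence $J_Y/2$ has the eigenvalues $\pm i|Y|$ once and $\pm i|Y|\cos2\theta$ with multiplicity $(d-1)/2$.

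Put $h(t)=t/\sinh t$ and
$$I(\rho)=\int_0^\infty h(t)\,h(\rho t)^{(d-1)/2}\,t^{d-1}dt.$$
By \eqref{c0}, the ratio $c_0^T/c_0^Q$ is the mean of $I(|\cos2\theta|)/I(1)$ over $\Sp$. As $I$ is strictly decreasing, the ratio lies strictly between $1$ and $I(0)/I(1)$. We have $I(0)=2\,d!\sum_{k\ge0}(2k+1)^{-d-1}<3\,d!$. From $h(t)>2te^{-t}$ we get $I(1)>3$ for $d=3$ and $I(1)>13$ for $d=7$. So the ratio is less than $6<2^5$ in the first case, and less than $1164<2^{11}$ in the second.
\end{proof}

\begin{thm}\label{rigid}
Let $\Sp^7$ or $\Sp^{15}$ carry an invariant SR structure and any smooth measure $\mu$, and let $\bullet\in\{Q,T\}$. If $\Delta^\mu_{\rm sub}$ is asymptotically isospectral to $L^\bullet$, then there is an isometry onto $\Sp_\bullet$ that maps $\mu$ to a constant multiple of $\sigma$.
\end{thm}
\begin{proof}
By \eqref{eig} and Theorem \ref{class} we may assume that the structure is $\Sp_Q[m]$ or $\Sp_T[m]$ with $m\in\N$. Its first heat invariant is $m^{-D/2}c_0^Q$ or $m^{-D/2}c_0^T$, and by \eqref{asiso} it equals $c_0^\bullet$. Lemma \ref{weyl} leaves only $\Sp_\bullet[1]$.

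So $\Delta^\mu_{\rm sub}$ is equivalent to $L+V$, with $L=L^\bullet$ and $V$ as in \eqref{pot}. By Lemma \ref{avg}, $\overline V$ is constant. Since $e^{-tL}$ commutes with $G$, we have $\tr(Ve^{-tL})=\overline V\,Z_L(t)$. Comparing \eqref{dyson} with \eqref{asiso} gives $\overline V=0$. Hence $\int V\,d\sigma=0$, and \eqref{pot} shows that $\nabla_\Hc\phi=0$. By the bracket condition, $\phi$ is constant.
\end{proof}

\begin{thm}\label{main}
Let $\Sp^7$ carry a step two SR structure whose isometry group has dimension at least eight. Let $\mu$ be any smooth measure and let $\bullet\in\{Q,T\}$. If $\Delta^\mu_{\rm sub}$ is isospectral, or only asymptotically isospectral, to $L^\bullet$, then there is an isometry onto $\Sp^7_\bullet$ that maps $\mu$ to a constant multiple of $\sigma$.
\end{thm}
\begin{proof}
By \eqref{asiso} we have $D=10$, so the distribution has rank four. Apply Proposition \ref{big} and Theorem \ref{rigid}.
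\end{proof}

\section{Arbitrary measures on both structures}\label{s8}
In Theorem \ref{main} one of the two operators is defined by the standard measure. For the pair $\Sp^7_T$, $\Sp^7_Q$ this restriction can be dropped. Let $d=3$. For a sublaplacian $\Delta$ and $\tau>0$ put
$$\Theta_\Delta(\tau)=\limsup_{t\downarrow0}\frac{|\tr e^{-(t+i\tau)\Delta}|}{\tr e^{-t\Delta}} .$$
If $\Delta$ is equivalent to $L+V$, then by \eqref{dyson} we may replace the numerator by the modulus of
\begin{equation}\label{schr}
\tr\big(e^{-i\tau(L+V)}e^{-tL}\big)
\end{equation}
and the denominator by $Z_L(t)\sim c_0t^{-5}$.

We group the spaces $F_n\mathcal E_{abc}$ into {\it levels}. In a level two indices are fixed and the other two form a variable $s$. By \eqref{eig} the eigenvalue is then $\lambda(s)=4(As_1+Bs_2)+{\rm const}$.
\begin{itemize}
\item For $L^Q$ we fix $(n,c)$ and put $s=(a,b)$. Then $A=B=n+c+1$.
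\item For $L^T$ and $b\le a$ we fix $(n,b)$ and put $s=(a,c)$. Then $A=n+b+1$ and $B=2n+1$. For $a<b$ we exchange the roles of $a$ and $b$.
\end{itemize}

\begin{lem}\label{cancel}
If $4\tau(A,B)\notin2\pi\Z^2$, then the contribution of the level to \eqref{schr} is $o(t^{-5})$.
\end{lem}
\begin{proof}
Let $\phi_s$ be the normalized eigenfunction $F_n\Phi_{abc}$, and let $\nu(s)=\dim\mathcal E_{abc}$, which is a cubic polynomial in $s$. By Schur's lemma the contribution is
$$S=\sum_s\nu(s)\,e^{-(t+i\tau)\lambda(s)}\beta(s),\qquad\beta(s)=\int_G\big\langle e^{-i\tau(L+V\circ g-\lambda(s))}\phi_s,\phi_s\big\rangle\,dg .$$

Every ray in the open quadrant corresponds to a point $r_0$ of Section \ref{s5}. For $L^Q$ we have $(a,b)\parallel(\cot r_0,\tan r_0)$, $p=c$ and $M_1=M_2=2(a+b)$. For $L^T$ and $b\le a$ we have $(a,c)\parallel(\cot r_0-\tan r_0,\tan r_0)$ with $r_0<\pi/4$, and $p=b$, $M_1=2(a+2c)$, $M_2=2a$. In both cases $e_0(s)=4(As_1+Bs_2)$, so $E(s)-\lambda(s)$ is bounded.

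The quasimode $\psi_s$ lies in the closed span of the functions $F_{n'}\Phi_{abc}$. For $n'\neq n$ their eigenvalues differ from $\lambda(s)$ by at least a constant times $|s|$. By Lemma \ref{quasi}(1), $\psi_s-\phi_s\to0$ after adjusting the phase, and $E(s)-\lambda(s)\to0$. Proposition \ref{limit} now shows that $\beta(s)$ converges when $s\to\infty$ with a limiting direction in the open quadrant, and that the limit depends only on this direction. Hence, for $\delta\in\Z^2$, we have $\beta(s+\delta)-\beta(s)\to0$ uniformly on closed subcones of the open quadrant.

We have $|\beta|\le1$, and thin cones about the axes contribute an arbitrarily small multiple of $t^{-5}$. Replacing $s$ by $s+\delta$ in the sum therefore gives
$$S=e^{-4i\tau(A,B)\cdot\delta}S+o(t^{-5}).$$
Choose $\delta$ so that the exponential is different from one.
\end{proof}

\begin{prop}\label{theta}
Let $\Delta^T$ and $\Delta^Q$ be the sublaplacians of $\Sp^7_T$ and $\Sp^7_Q$ with respect to any two smooth measures. There is a constant $C$ such that, for all $q\in\N$:
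\begin{enumerate}
\item $\Theta_{\Delta^T}(\tau)=0$ if $2\tau/\pi$ is irrational, and $\Theta_{\Delta^T}(\tau)\le Cq^{-5}$ if $2\tau/\pi$ has denominator $q$ in lowest terms;
\item $\Theta_{\Delta^Q}\big(\pi/(2q)\big)\ge(1-C/q)\,q^{-4}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Consider a level with $b\le a$ and indices with $\lambda/4+1\le X$. By \eqref{eig}, $a+1\le X/A$ and $c+1\le X/B$. Since $B<2A$, each multiplicity is at most $(3X/B)^2(2X/A)$. So the level has at most $18X^5A^{-2}B^{-3}$ such eigenvalues. Its contribution to $Z_L(t)$, and hence to \eqref{schr}, is $O(t^{-5}A^{-2}B^{-3})$ uniformly in $A$, $B$ and $t\le1$. The same holds for $a<b$, and each pair $(A,B)$ belongs to at most two levels. The bounds are summable, so Lemma \ref{cancel} may be applied level by level. If $2\tau/\pi$ is irrational, no level remains. If it has denominator $q$, only the levels with $q\mid A$ and $q\mid B$ remain, and their bounds add up to $O(q^{-5}t^{-5})$.

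(2) Here $\lambda/4+2=A(a+b+A+1)$. So a level has at most $(X/A)^5$ eigenvalues with $\lambda/4+2\le X$. There are $A$ levels for each value of $A$, and we can again argue level by level. The contribution of one level to $Z_L(t)$ is asymptotic to
$$\int_0^\infty\!\!\int_0^\infty ab(a+b)\,e^{-4tA(a+b)}\,da\,db=4(4tA)^{-5}.$$
Hence the levels with $q\mid A$ carry asymptotically the fraction $q^{-4}$ of $Z_L(t)$. For $\tau=\pi/(2q)$ the other levels drop out by Lemma \ref{cancel}. On the remaining ones $e^{-i\tau L}$ is the scalar $e^{8i\tau}$. The claim follows from $\|e^{-i\tau(L+V)}-e^{-i\tau L}\|\le\tau\|V\|_\infty$.
\end{proof}

\begin{thm}\label{twosided}
Let $\Delta^T$ and $\Delta^Q$ be as in Proposition \ref{theta}, and let $\gamma>0$. Then the sequence $\lambda_j(\Delta^T)-\gamma\lambda_j(\Delta^Q)$ has no finite limit. In particular, $\Sp^7_T$ and $\Sp^7_Q$ are not isospectral for any choice of smooth measures and scales.
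\end{thm}
\begin{proof}
If the limit exists, then $\Theta_{\Delta^T}(\tau)=\Theta_{\Delta^Q}(\gamma\tau)$ for all $\tau$. Take $\tau=\pi/(2\gamma q)$ with a large prime $q$. Then $2\tau/\pi$ is irrational or has a denominator divisible by $q$. Proposition \ref{theta} gives $(1-C/q)q^{-4}\le Cq^{-5}$, which is false for large $q$.
\end{proof}

\section{Open problems}\label{s9}
The following questions are not settled by our arguments.
\begin{enumerate}
\item Is $\Sp^7_Q$ determined by its spectrum among all closed step two SR manifolds of dimension seven? This is the statement one would most like to have, and Theorem \ref{main} proves it only on $\Sp^7$ and under a symmetry assumption. Without symmetry we have no control of the classical flows near covectors at which the Levi form degenerates.
\item Is $\Sp^7_T$ with Popp's measure determined by its spectrum among the invariant structures? Its Schr\"odinger group is not periodic, so Theorem \ref{class} does not apply.
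\item Can a non-invariant measure on $\Sp_Q$ or $\Sp_T$ give a spectrum contained in $4\Z$? By Theorem \ref{rigid}, such a spectrum cannot agree with that of $L^Q$ or $L^T$ when multiplicities are counted.
\end{enumerate}

\end{document}
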